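# Estimating a distribution on or near an unknown manifold: posterior contraction without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contraction rates in Wasserstein distance for models that admit no likelihood, such as families of laws carried by unknown manifolds. To every prior on the probability measures over a Polish space we attach a posterior in which likelihood ratios are replaced by tests built from optimal transport. Its rate in $W_p$, for any $p\ge1$, is determined by the prior mass of a Wasserstein ball and by a single functional of the true law. No domination, entropy or sieve condition is needed. We prove that this functional is sharp around every distribution, up to a factor that is at most logarithmic under mild conditions. As an application, one prior yields adaptive minimax rates on and near unknown manifolds, for every noise level including zero.

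## 1 Introduction

### 1.1 Manifold distribution estimation

Under the manifold hypothesis, observations in $\mathbb R^D$ lie within a small distance $\delta$ of an unknown $d$-dimensional submanifold. Berenfeld, Rosa and Rousseau [5] showed that suitable mixtures of Gaussians estimate the density of such data adaptively. Their rate deteriorates as $\delta$ decreases, and they leave posterior contraction at $\delta=0$ as an open problem. Laws on different manifolds are typically mutually singular, so the Kullback–Leibler neighbourhoods of the standard theory [14] are of no use.

The natural loss is then a Wasserstein distance. Minimax rates are known for smooth densities on a cube [17], on manifolds with positive reach [12, 21], and for images of a torus under a smooth map [19]. Diffusion and transport-based generative models have been analysed under similar assumptions [1, 13, 22]. Each of these results concerns a particular smoothness class.

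General theories are scarcer. The Bayesian bounds of [8] allow non-dominated models, but they require regularity of the posterior kernel and involve the convergence rate of the empirical measure. Test-based estimators [2, 6, 11] and test-based posteriors [3, 4] do not need a well-specified likelihood. They treat losses such as the Hellinger and total variation distances, for which a model of complexity $K$ costs $\sqrt{K/n}$.

This cost is wrong for Wasserstein distances, in both directions. Choosing between two laws on a two-point space can cost $n^{-1/(2p)}$ in $W_p$. On a $d$-dimensional manifold with $d\ge3$, the known minimax rates correspond to the smaller cost $K^{1/2-1/d}/\sqrt n$. A general theory therefore needs a new rate equation, which reflects the geometry of the true law.

### 1.2 Our approach and contributions

Let $X=(X_1,\dots,X_n)$ be a sample from $P$, with empirical measure $P_n$. We introduce the *transport profile*
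$$\Phi_n(P,K)=\sup\big\{\mathbb E\,W_p^p\big(\mathbb E[P_n\mid U],P\big)\ :\ I(U;X)\le K\big\},$$
where $I$ is mutual information. It measures how far $K$ nats of information on the sample can move the expected empirical measure. Our rate equation is
$$\Pi\big(Q:W_p(Q,P)\le\varepsilon\big)\ge e^{-K},\qquad \Phi_n(P,K)\le\varepsilon^p. \tag{1}$$

- For every Polish space, every $p\ge 1$, every prior $\Pi$ and every $P$, condition (1) makes the posterior of Section 2.1 contract at rate $\varepsilon$ (Theorem 3.1). Its temperature can be selected from the data (Corollary 3.3).
- Around every distribution there is a prior for which no procedure improves on this rate, apart from a factor that is at most logarithmic under mild conditions (Theorem 3.4).
- The profile can be bounded by covering numbers and Poincaré inequalities (Proposition 3.5). This gives adaptive minimax contraction in $W_1$ and $W_2$ for all $\delta\in[0,1]$, with no reach condition and no model for the noise (Theorem 3.6).

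To our knowledge, this is the first general contraction theorem in $W_p$ that requires only prior mass and comes with a lower bound at every distribution. The posterior is a generalised one. Some such modification is necessary, because Bayes' rule can be inconsistent under (1) (Remark 2).

Replacing the likelihood by pairwise tests is an idea of Baraud and Birgé [3, 4]. Controlling selection bias through relative entropy comes from [9, 26]. The new ingredients are the transport tests, the profile and the lower bound.

### 1.3 Organisation of the paper

Section 2 defines the posterior, the profile and the manifold classes. Section 3 states the results and Section 4 proves them. Section 5 is a discussion. Technical lemmata are proved in the appendices.

### 1.4 Notations

Throughout, $(\mathcal X,\mathsf d)$ is a complete separable metric space and $p\ge1$. We write $\mathcal P_p$ for the laws with a finite $p$-th moment, $W=W_p$ for the Wasserstein distance, and $\mathsf B(P,\varepsilon)$ for its closed balls. We set $Qf=\int f\,dQ$. Entropies are in nats, and auxiliary random variables take values in Polish spaces.

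Put $\kappa=2^{p-1}$ and $a=\kappa^2$, so that $(s+t)^p\le\kappa(s^p+t^p)$. Constants $C_p$ depend only on $p$. We use repeatedly that $W^p$ is jointly convex under mixtures [24, Thm 4.8].

## 2 Model: priors on non-dominated families

### 2.1 Transport posteriors

**Lemma 2.1.** *There is a Borel map $(Q,Q',x)\mapsto t_{Q,Q'}(x)$, bounded in $x$ for each pair $(Q,Q')$, such that for all $Q,Q',S\in\mathcal P_p$,*
$$\tfrac13W^p(Q,Q')-\kappa W^p(S,Q')\ \le\ S\,t_{Q,Q'}\ \le\ \kappa W^p(S,Q)-\tfrac13W^p(Q,Q'). \tag{2}$$

The function $t_{Q,Q'}$ is an infimal convolution of a Kantorovich potential; see Appendix A. Set $T_n(Q,Q')=P_nt_{Q,Q'}$. For a prior $\Pi$ on $\mathcal P_p$ and $\theta>0$, the *transport posterior* is
$$\Pi_\theta(dQ)\propto\frac{\Pi(dQ)}{\Lambda(Q)},\qquad \Lambda(Q)=\int e^{\theta T_n(Q,Q')}\,\Pi(dQ'). \tag{3}$$
Taking $S=P_n$ in (2) shows that $\Lambda$ is finite and bounded away from zero, so (3) defines a probability measure. In a dominated model, the choice $t_{Q,Q'}=\log(q'/q)$ and $\theta=n$ would give Bayes' rule.

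For a finite family $\mathcal Q\subset\mathcal P_p$ we also use the selector
$$\hat Q\in\operatorname*{argmin}_{Q\in\mathcal Q}\ \max_{Q'\in\mathcal Q}T_n(Q,Q'), \tag{4}$$
with ties broken in a fixed order.

The *adaptive posterior* $\hat\Pi$ uses $2n$ observations. From the first half, draw one law from each $\Pi_{2^i}$ with $|i|\le n$. Then apply (4) to these draws, using the second half. We let $\hat\Pi$ be the conditional law of the selected draw given the data.

### 2.2 The transport profile

For $U$ jointly distributed with $X\sim P^{\otimes n}$, write
$$P_U=\mathbb E[P_n\mid U]=\frac1n\sum_{i=1}^n\mathcal L(X_i\mid U).$$
Thus $\Phi_n(P,K)$ is the supremum of $\mathbb E\,W^p(P_U,P)$ under the constraint $I(U;X)\le K$. It is nondecreasing in $K$. By convexity it is at most $\mathbb E\,W^p(P_n,P)$, which is finite.

**Lemma 2.2.** *Let $P,R\in\mathcal P_p$, $K>0$ and $K'\geq 0$. Then:*

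1. $\Phi_n(P,K')\le\max(1,K'/K)\,\Phi_n(P,K)$;
2. $|\Phi_n(P,K)^{1/p}-\Phi_n(R,K)^{1/p}|\le2W(P,R)$;
3. $\Phi_{2n}(P,K)\le\Phi_n(P,K)\le(2p)^p\,\Phi_{2n}(P,K)$;
4. $\mathbb E\,\mathrm{KL}(P_U\mid P)\le I(U;X)/n$ *for every $U$.*

### 2.3 Distributions concentrated near manifolds

Let $\mathcal X=\mathbb R^D$, let $d,L\ge1$ be integers and let $\beta>1$. Write $dz$ for the Lebesgue measure on a disjoint union $\Omega$ of copies of $[0,1]^d$.

**Definition 2.3.** The class $\mathcal M_1(d,\beta,L)$ consists of the probability measures $R=g_\#(\rho\,dz)$ such that $\Omega$ has at most $L$ cubes and, on each cube,
$$\|g\|_{C^\beta}\le L,\qquad \rho\ge0,\qquad \|\rho\|_{C^{\beta-1}}\le L .$$
The subclass $\mathcal M_2(d,\beta,L)$ also requires
$$g_\#dz\le L\,R,\qquad \operatorname{Var}_R(\psi)\le L\,R|\nabla\psi|^2\quad\text{for all $\psi$ with Lipschitz gradient}. \tag{5}$$

Let $M$ be a compact $C^\beta$ submanifold carrying a $C^{\beta-1}$ density $f$. Take a finite atlas $(g_i)$ and a subordinate partition of unity $(\chi_i)$, and set $\rho_i=((\chi_if)\circ g_i)\,\mathrm{Jac}\,g_i$. This places the law in $\mathcal M_1$ for some $L$. If $M$ is connected and $f$ is bounded below, then (5) holds for large $L$.

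The class $\mathcal M_1$ also contains finite unions of manifolds with arbitrary intersections. The map $g$ need not be injective or an immersion.

## 3 Main results

### 3.1 Posterior contraction rates

**Theorem 3.1.** *Let $\Pi$ be any prior on $\mathcal P_p$ and let $P\in\mathcal P_p$. Suppose that $\varepsilon,K>0$ satisfy (1). If $K/2\le a\theta\varepsilon^p\le K$, then*
$$\mathbb E\int W^p(Q,P)\,\Pi_\theta(dQ)\le42\cdot8^{p-1}\,\varepsilon^p .$$

By Markov's inequality, the expected posterior mass outside $\mathsf B(P,s\varepsilon)$ is at most $C_ps^{-p}$.

**Theorem 3.2.** *For every finite $\mathcal Q\subset\mathcal P_p$ and every $P\in\mathcal P_p$, the selector (4) satisfies*
$$\mathbb E\,W^p(\hat Q,P)\le9\cdot8^{p-1}\Big\{\min_{Q\in\mathcal Q}W^p(Q,P)+\Phi_n(P,\log|\mathcal Q|)\Big\}.$$

**Corollary 3.3.** *Suppose that (1) holds with $K\ge\log(2n+1)$ and $2^{-n}\le K/(a\varepsilon^p)\le2^n$. Then*
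$$\mathbb E\int W^p(Q,P)\,\hat\Pi(dQ)\le C_p\,\varepsilon^p.$$

The construction of $\hat\Pi$ involves neither $\varepsilon$, $K$ nor $P$.

**Remark 1 (Relations to existing results).** Suppose that $P$ satisfies Talagrand's inequality $W_2^2(S,P)\le c\,\mathrm{KL}(S\mid P)$. This holds for Lipschitz images of Gaussian measures in any dimension [20]. Lemma 2.2(4) then gives $\Phi_n(P,K)\le cK/n$. In this case (1) follows from the classical condition $K\le n\varepsilon^2/c$ of [14], with Wasserstein balls in place of Kullback–Leibler ones. At the other extreme, $\Phi_n$ never exceeds the risk of the empirical measure, however large $K$ is.

**Remark 2 (Prior mass is not enough for Bayes' rule).** Consider the laws of $(Z,u(Z))$ in $\mathbb R^2$, where $Z$ has density $f$ on $[0,1]$. Let $B$ be a Brownian motion. Give prior probability $1/2$ to each of
$$(f,u)=(1,B)\qquad\text{and}\qquad (f,u)=(\tfrac12+z,\ B/4).$$
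Let $P$ be uniform on $[0,1]\times\{0\}$. Brownian small ball estimates give $-\log\Pi(\mathsf B(P,\varepsilon))\lesssim\varepsilon^{-2}$. By Proposition 3.5 below, (1) holds in $W_1$ with $\varepsilon\asymp n^{-1/2}$.

Under each component of the prior, the sample has a Lebesgue density. Evaluating the continuous versions at the data $(Z_i,0)$ gives the Bayes factor $\prod_i4(\tfrac12+Z_i)\ge2^n$ in favour of the second component. Every law in that component is at $W_1$-distance at least $1/12$ from $P$. The Bayes posterior is therefore inconsistent.

### 3.2 Sharpness of the rate equation

**Theorem 3.4.** *Let $R\in\mathcal P_p$, $n\ge1$ and $K\ge1$. Let $j\ge1$ be an integer such that*
$$\Phi_{2n}(R,2^{3-j}K)\le3^{-p}\,\Phi_{2n}(R,K).$$
*There is a countably supported prior $\Pi$ with entropy at most $8K$, with $\int Q\,\Pi(dQ)=R$ and $\int W^p(Q,R)\,\Pi(dQ)\le8\Phi_n(R,K)$, such that every estimator $\tilde Q$ based on $n$ observations satisfies*
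$$\int\mathbb E_QW^p(\tilde Q,Q)\,\Pi(dQ)\ \ge\ (8pj)^{-p}\,\Phi_n(R,K). \tag{6}$$
*Moreover, with $K_Q=1+\log(1/\Pi\{Q\})$,*
$$\int\Phi_n(Q,K_Q)\,\Pi(dQ)\le C_p\,\Phi_n(R,K). \tag{7}$$

Up to a constant, the left side of (7) is the bound of Theorem 3.1 averaged over the prior. That bound is thus attained around every $R$, up to a factor $C_pj^p$.

If the profile grows like a power of $K$, then $j$ is bounded. If the support of $R$ has diameter $\Delta$, Pinsker's inequality and Lemma 2.2(4) give $\Phi_{2n}(R,K')\le\Delta^p\sqrt{K'/n}$. Hence $j=O(\log n)$ whenever $K\le n$ and $\Phi_n(R,K)/\Delta^p$ exceeds a fixed negative power of $n$.

### 3.3 Bounding the profile

A *resolution* of $R$ consists of a Polish probability space $(\Omega,\nu)$, a Borel map $g$ with $g_\#\nu=R$, and nested finite Borel partitions $\mathcal A_0=\{\Omega\},\mathcal A_1,\dots,\mathcal A_J$. We suppose that $|\mathcal A_j|\le N_j$ and that $\operatorname{diam}g(A)\le h_j$ for $A\in\mathcal A_j$.

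**Proposition 3.5.** *(i) For every resolution and every $p\ge1$,*
$$\Phi_n(R,K)\le\frac1{\sqrt n}\Big(\sum_{j=1}^Jh_{j-1}^p\sqrt{N_j}+h_J^p\sqrt K\Big).$$
*(ii) Let $\mathcal X=\mathbb R^D$ and $p=2$. Suppose also that, for all $\psi$ with Lipschitz gradient and all $0\le j\le J$,*
$$\big\|\psi\circ g-\mathbb E_\nu[\psi\circ g\mid\mathcal A_j]\big\|^2_{L^2(\nu)}\le h_j^2\,R|\nabla\psi|^2. \tag{8}$$
*Then*
$$\Phi_n(R,K)\le\frac{528}n\Big(\sum_{j=1}^Jh_{j-1}^2N_j+h_J^2K\Big).$$

Part (i) truncates at level $K$ the multiscale bound for empirical measures [25]. For $W_1$, a comparable gain from restricting the test functions underlies [19], which refines [10]. Part (ii) is in the spirit of the comparison of $W_2$ with a negative Sobolev norm [18].

### 3.4 Distributions on or near a manifold

Set $r_n=n^{-\beta/(2\beta+d-2)}$ if $d\ge3$, and $r_n=n^{-1/2}\log n$ if $d\le2$.

**Theorem 3.6.** *Let $p\in\{1,2\}$. There is a prior depending only on $D$ and $p$ with the following property. For all $d,\beta,L$ there are $C,n_0$ such that, for $n\ge n_0$, $\delta\in[0,1]$, $R\in\mathcal M_p(d,\beta,L)$ and any sampling law $P$ with $W(P,R)\le\delta$,*
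$$\mathbb E\int W^p(Q,R)\,\hat\Pi(dQ)\le C(\delta+r_n)^p.$$
*If $d\le D$ and $L$ is large enough, the minimax risk over these pairs $(P,R)$ is at least $c(\delta+r_n)^p$ for $d\ge3$, and at least $c(\delta+n^{-1/2})^p$ for $d\le2$.*

The theorem covers $X=Y+\xi$ with $Y\sim R$ and $\mathbb E|\xi|^p\le\delta^p$, whatever the dependence between $\xi$ and $Y$. For a density of smoothness $\beta_0=\beta-1$ and $d\geq3$, the rate is $n^{-(\beta_0+1)/(2\beta_0+d)}$, as in [12, 17, 19, 21]. Here it is reached by a posterior, without logarithmic loss, and without knowledge of $d$, $\beta$, $L$ or $\delta$.

**Remark 3 (Other priors).** The proof shows that $\Phi_n(R,K)^{1/p}\lesssim K^{1/2-1/d}n^{-1/2}$ on $\mathcal M_p$ when $d\ge3$. Any prior with $-\log\Pi(\mathsf B(R,\varepsilon))\lesssim\varepsilon^{-\alpha}$ therefore gives the rate $n^{-1/(2+\alpha(1-2/d))}$. If $U$ is uniform on the cube, then $W_2(g_\#U,g'_\#U)\le\|g-g'\|_{L^2}$. So the small ball estimates known for Gaussian process priors on $g$, such as those of [23], apply directly.

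## 4 Proofs of the main results

Write $r(Q)=W(Q,P)$. We have $W^p(S,Q)\le\kappa W^p(S,P)+\kappa r(Q)^p$ and $W^p(Q,Q')\ge r(Q)^p/\kappa-r(Q')^p$. Inserting these in (2) gives, for every $S\in\mathcal P_p$,
$$S\,t_{Q,Q'}\le aW^p(S,P)+a\,r(Q)^p, \tag{9}$$
$$-S\,t_{Q,Q'}\le aW^p(S,P)+2a\,r(Q')^p-\frac{r(Q)^p}{3\kappa}. \tag{10}$$

### 4.1 Proof of Theorem 3.1

The following lemma takes the place of a concentration inequality.

**Lemma 4.1.** *Let $\mu$ be a probability measure on a Polish space. Let $t_u(x)$ and $b(u)$ be Borel, with each $t_u$ bounded. Suppose that, for $\mu$-almost every $u$, we have $St_u\le aW^p(S,P)+b(u)$ for all $S\in\mathcal P_p$. If $a\theta\,\Phi_n(P,K)\le K$, then*
$$\mathbb E\log\int e^{\theta(P_nt_u-b(u))}\mu(du)\le K.$$

*Proof.* Put $\xi(u)=P_nt_u-b(u)$ and $V=\int e^{\theta\xi}d\mu$. The function $\xi$ is bounded above by the integrable variable $aW^p(P_n,P)$. We may assume that $\mathbb E\log V>-\infty$.

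Let $\mu_X=V^{-1}e^{\theta\xi}\mu$, and draw $U\sim\mu_X$ given $X$. Then
$$\log V=\theta\int\xi\,d\mu_X-\mathrm{KL}(\mu_X\mid\mu).$$
The upper bound on $\xi$ shows that both terms are integrable. Moreover $K':=I(U;X)\le\mathbb E\,\mathrm{KL}(\mu_X\mid\mu)$.

Since $P_nt_u$ is linear in $P_n$,
$$\mathbb E[\xi(U)\mid U]=P_Ut_U-b(U)\le aW^p(P_U,P).$$
By Lemma 2.2(1), it follows that
$$\mathbb E\log V\le a\theta\,\Phi_n(P,K')-K'\le\max(K,K')-K'\le K.\qquad\square$$

Let $\Pi_0$ be $\Pi$ conditioned on $\mathsf B(P,\varepsilon)$, and define
$$V_+=\iint e^{\theta(T_n(Q,Q')-a\varepsilon^p)}\,\Pi_0(dQ)\Pi(dQ'),$$
$$V_-=\iint e^{\theta(-T_n(Q,Q')-2a\varepsilon^p+r(Q)^p/(3\kappa))}\,\Pi(dQ)\Pi_0(dQ').$$
We have $a\theta\Phi_n(P,K)\le a\theta\varepsilon^p\le K$. Lemma 4.1, together with (9) and (10), gives $\mathbb E\log V_\pm\le K$.

Since $\Pi\ge e^{-K}\Pi_0$, Jensen's inequality gives
$$\int\Lambda^{-1}d\Pi\ge\frac{e^{-K}}{\int\Lambda\,d\Pi_0}=\frac{e^{-K-a\theta\varepsilon^p}}{V_+},\qquad \Lambda(Q)^{-1}\le e^K\int e^{-\theta T_n(Q,Q')}\Pi_0(dQ').$$
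Consequently
$$\int e^{\theta r(Q)^p/(3\kappa)}\,\Pi_\theta(dQ)\le e^{2K+3a\theta\varepsilon^p}V_+V_-\le e^{5K}V_+V_-.$$
Take logarithms, apply Jensen's inequality on the left, and take expectations. This yields
$$\mathbb E\int r^p\,d\Pi_\theta\le21\kappa K/\theta\le42\kappa a\,\varepsilon^p.\qquad\square$$

### 4.2 Proofs of Theorem 3.2 and Corollary 3.3

Let $Q^*$ minimise $r$ over $\mathcal Q$, and let $\hat Q'$ maximise $T_n(Q^*,\cdot)$. By (4),
$$T_n(\hat Q,Q^*)\le T_n(Q^*,\hat Q').$$
Each of $\hat Q$ and $\hat Q'$ has mutual information at most $\log|\mathcal Q|$ with $X$. Write $\Phi=\Phi_n(P,\log|\mathcal Q|)$.

Condition the right side on $\hat Q'$ and apply (9) with $S=P_{\hat Q'}$. Condition the left side on $\hat Q$ and apply (10) with $S=P_{\hat Q}$. We obtain
$$\frac{\mathbb E\,r(\hat Q)^p}{3\kappa}-a\Phi-2a\,r(Q^*)^p\le a\Phi+a\,r(Q^*)^p,$$
which proves the theorem.

For the corollary, some $\theta=2^i$ with $|i|\le n$ meets the condition of Theorem 3.1. The corresponding draw has expected loss at most $C_p\varepsilon^p$. Apply Theorem 3.2 conditionally on the $2n+1$ draws, and use $\Phi_n(P,\log(2n+1))\le\varepsilon^p$. $\square$

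### 4.3 Proof of Theorem 3.4

Let $Y$ be a sample of size $2n$ from $R$, with empirical measure $R_{2n}$. Put $\phi=\Phi_{2n}(R,K)^{1/p}$. We may assume that $\phi>0$, since otherwise $\Pi=\delta_R$ works. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Choose $U$ such that $I(U;Y)\le K$ and $\|W(R_U,R)\|_p\ge5\phi/6$.

*Step 1: reduction to a discrete variable.* We use the strong functional representation lemma [16, Thm 1]. It provides $\Xi$ independent of $Y$ and a map $F$ such that $U=F(Y,\Xi)$ and
$$H(U\mid\Xi)\le K+\log(1+K/\log2)+4\log2.$$
Let $H_\xi$ be the entropy of $F(Y,\xi)$, and let $w_\xi=\mathbb E\,W^p(R_{F(Y,\xi)},R)$. By convexity, $\mathbb E\,w_\Xi\ge(5\phi/6)^p$.

By Carathéodory's theorem, the mean of $(H_\Xi,w_\Xi)$ is a convex combination of three of its values, attained at $\xi_1,\xi_2,\xi_3$. Draw $\iota\in\{1,2,3\}$ with these weights, independently of $Y$. The variable $V_0=(\iota,F(Y,\xi_\iota))$ is discrete and satisfies
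$$H(V_0)\le H(U\mid\Xi)+\log3\le8K,\qquad\|W(R_{V_0},R)\|_p\ge5\phi/6.$$

*Step 2: a chain of estimation problems.* Suppose that $V_i$ has been constructed, and put $Q^i_v=\mathbb E[R_{2n}\mid V_i=v]$. Draw a sample $X^i$ of size $n$ from $Q^i_{V_i}$. Then draw $V_{i+1}$ from the conditional law of $V_i$ given $X^i$.

In this way $Y\to V_i\to X^i\to V_{i+1}$ is a Markov chain, and all the $V_i$ have the same law. Data processing and Lemma 2.2(4), applied to the sample $Y$ of size $2n$, give
$$I(V_{i+1};Y)\le I(X^i;V_i)\le n\,\mathbb E\,\mathrm{KL}(Q^i_{V_i}\mid R)\le\tfrac12I(V_i;Y).$$
Thus $I(V_i;Y)\le2^{3-i}K$. Setting $s_i=\|W(Q^i_{V_i},R)\|_p$, we get
$$s_0\ge5\phi/6,\qquad s_j\le\phi/3,\qquad s_i^p\le8\phi^p\ \text{ for all } i.$$

*Step 3: one of these problems is hard.* Let $b_i^p$ be the Bayes risk for estimating $Q^i_{V_i}$ from $X^i$. The pairs $(X^i,V_i)$ and $(X^i,V_{i+1})$ have the same law. The triangle inequality through any estimator therefore gives
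$$\|W(Q^i_{V_i},Q^i_{V_{i+1}})\|_p\le2b_i.$$
By the Markov property, $Q^{i+1}_{V_{i+1}}=\mathbb E[Q^i_{V_i}\mid V_{i+1}]$. Convexity then yields
$$\|W(Q^{i+1}_{V_{i+1}},Q^i_{V_{i+1}})\|_p\le2b_i.$$
Since $V_{i+1}$ has the law of $V_i$, we conclude that $s_i\le s_{i+1}+2b_i$. Summing over $i<j$ shows that $b_i\ge\phi/(4j)$ for some $i$.

Let $\Pi$ be the law of $Q^i_{V_i}$ for this $i$. Its mean is $R$ and its entropy is at most $8K$. Lemma 2.2(3) gives both $\int W^p(Q,R)\,d\Pi\le8\Phi_n(R,K)$ and (6).

Finally, Lemma 2.2(1) and (2) give
$$\Phi_n(Q,K_Q)\le\kappa(1+K_Q/K)\,\Phi_n(R,K)+\kappa2^pW^p(Q,R).$$
Since $\int K_Q\,d\Pi\le9K$, integration proves (7). $\square$

### 4.4 Proof of Proposition 3.5

Let $Y\sim R^{\otimes n}$ and $I(U;Y)\le K$. Given $(Y,U)$, draw the $Z_i$ independently from $\nu$ conditioned on $g(Z_i)=Y_i$. Then $Z\sim\nu^{\otimes n}$ and $I(U;Z)=I(U;Y)$. Let $\nu_n$ be the empirical measure of $Z$, and put $\nu_U=\mathbb E[\nu_n\mid U]$. We have
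$$g_\#\nu_U=R_U,\qquad\mathbb E\,\mathrm{KL}(\nu_U\mid\nu)\le K/n. \tag{11}$$

*Part (i).* Couple $\nu_U$ and $\nu$ as follows. First match their common part. Then match as much of the remaining mass as possible within the cells of $\mathcal A_J$, then of $\mathcal A_{J-1}$, and so on.

The two coupled points differ with probability $\mathrm{TV}(\nu_U,\nu)$. They lie in different cells of $\mathcal A_j$ with probability $\tau_j=\frac12\sum_{A\in\mathcal A_j}|\nu_U(A)-\nu(A)|$. Therefore
$$W^p(R_U,R)\le\sum_{j=1}^Jh_{j-1}^p\tau_j+h_J^p\,\mathrm{TV}(\nu_U,\nu).$$
By convexity, $\mathbb E\tau_j$ is at most the same quantity for $\nu_n$, hence at most $\sqrt{N_j/n}$. Pinsker's inequality and (11) bound the last term.

*Part (ii).* We use the following lemma, proved in Appendix A. Its first inequality is the multivariate Rio inequality of [7]. We also need the gradient bounds.

**Lemma 4.2.** *For $S,R\in\mathcal P_2(\mathbb R^D)$, there is $\psi$ with $1$-Lipschitz gradient such that*
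$$S\psi-R\psi\ge\tfrac14W^2(S,R),\qquad \max\big(S|\nabla\psi|^2,\ R|\nabla\psi|^2\big)\le W^2(S,R).$$

For a function $\psi$, write $F=\psi\circ g$ and $F_j=\mathbb E_\nu[F\mid\mathcal A_j]$. Consider the set of functions $F_J-\nu F$ with $R|\nabla\psi|^2\le1$. Its closure is an ellipsoid in the finite-dimensional space of centred $\mathcal A_J$-measurable functions. Let $e_k$ be its orthonormal axes, with semi-axis lengths $\sigma_1\ge\sigma_2\ge\cdots$.

By (8), the ellipsoid lies within $h_j$ of a subspace of dimension less than $|\mathcal A_j|$. Hence $\sigma_k\le h_j$ for $k\ge|\mathcal A_j|$. With $\gamma^2=\sum_k\sigma_k^2(\nu_Ue_k)^2$, it follows that
$$|(\nu_U-\nu)F_J|\le\gamma\,(R|\nabla\psi|^2)^{1/2},\qquad \mathbb E\gamma^2\le\frac1n\sum_k\sigma_k^2\le\frac1n\sum_{j=1}^Jh_{j-1}^2N_j. \tag{12}$$

Now fix $U$ and take $\psi$ from Lemma 4.2 with $S=R_U$. Write
$$w=W(R_U,R),\quad h=h_J,\quad\zeta=F-F_J,\quad u=\frac{d\nu_U}{d\nu},\quad\eta^2=\nu(\sqrt u-1)^2.$$
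Then $\eta^2\le\mathrm{KL}(\nu_U\mid\nu)$, and $\nu\zeta^2\le h^2w^2$ by (8).

Taylor's formula gives $|\zeta|\le h|\nabla\psi\circ g|+h^2/2$. Distinguishing whether $|\nabla\psi\circ g|\ge h/2$, we obtain
$$\zeta^2\le4h^2|\nabla\psi\circ g|^2+\min(\zeta^2,h^4).$$
Since $u\le2+2(\sqrt u-1)^2$, this gives $\nu_U\zeta^2\le6h^2w^2+2h^4\eta^2$. By Cauchy–Schwarz,
$$|(\nu_U-\nu)\zeta|\le\sqrt2\,\eta\,(\nu_U\zeta^2+\nu\zeta^2)^{1/2}\le4h\eta w+2h^2\eta^2.$$
Together with (12) and Lemma 4.2, this yields
$$w^2/4\le(\gamma+4h\eta)w+2h^2\eta^2,$$
and so $w^2\le32\gamma^2+528h^2\eta^2$. Take expectations and use (11) and (12). $\square$

### 4.5 Proof of Theorem 3.6

The next lemma is proved in Appendix B.

**Lemma 4.3.** *For $p\in\{1,2\}$ and $\varepsilon\le1$, the class $\mathcal M_p(d,\beta,L)$ has an $\varepsilon$-net in $W_p$ of cardinality at most $\exp(C\varepsilon^{-d/\beta})$. For fixed $d,L,D$, the constant $C$ is bounded when $\beta$ ranges over a compact subset of $(1,\infty)$.*

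*The prior.* Draw positive integers $(d,L,J,b)$ with $b>J$, with probability proportional to $(dLJb)^{-2}$. Then draw a law uniformly from a minimal $2^{-b}$-net of $\mathcal M_p(d,b/J,L)$.

*Prior mass.* Let $R\in\mathcal M_p(d,\beta,L)$. Choose $J$ with $2^{-J\beta}\asymp r_n$, and put $b=\lfloor J\beta\rfloor$. For large $n$, the ratio $b/J$ lies in $[(1+\beta)/2,\beta]$. Moreover $R\in\mathcal M_p(d,b/J,L')$ for some $L'$ depending only on $d,\beta,L$. Lemma 4.3 gives
$$\Pi(\mathsf B(R,Cr_n))\ge e^{-K},\qquad K=C2^{Jd}.$$

*The profile.* Take $\nu=\rho\,dz$, and for $j\ge1$ let $\mathcal A_j$ consist of the dyadic cubes of side $2^{-j}$. This is a resolution with $N_j=L2^{jd}$ and $h_j=C2^{-j}$.

Let $\bar F_j$ be the Lebesgue average of $F=\psi\circ g$ on these cubes, and put $\bar F_0=R\psi$. When $p=2$, the Poincaré inequality on cubes and (5) give
$$\|F-\bar F_j\|^2_{L^2(dz)}\le C4^{-j}R|\nabla\psi|^2\qquad(j\ge0). \tag{13}$$
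Since $\rho\le L$, this implies (8) after enlarging the constant in $h_j$.

For both values of $p$, Proposition 3.5 now bounds $\Phi_n(R,K)^{1/p}$ by $C2^{J(d/2-1)}n^{-1/2}$ if $d\ge3$, and by $CJn^{-1/2}$ if $d\le2$. In each case the bound is $O(r_n)$.

By Lemma 2.2(2), condition (1) holds at $P$ with $\varepsilon=C(\delta+r_n)$. The remaining conditions of Corollary 3.3 hold for large $n$. The triangle inequality gives the upper bound.

*Lower bound.* Let $P$ be uniform on $[0,1]^d\times\{0\}$. Its translates by $\pm\delta e_1$ are both admissible values of $R$, and they are $2\delta$ apart. This gives the term $\delta^p$.

For the other term, take $P=R$ on the same cube, with density
$$\rho_\omega(z)=1+ch^{\beta-1}\sum_k\omega_k\chi(z/h-k),\qquad\omega_k=\pm1.$$
Here $1/h$ is an integer, and $\chi\ne0$ is smooth, has mean zero and is supported in $(0,1)^d$. These laws belong to $\mathcal M_2$ for small $c$ and large $L$.

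The function $h\sum_k(\omega_k-\omega'_k)\chi(z/h-k)$ has a bounded Lipschitz constant. Testing against it shows that the $W_1$-distance between two such laws is at least $c'h^{\beta+d}$ times the Hamming distance between $\omega$ and $\omega'$. Neighbouring laws have Kullback–Leibler divergence $O(h^{2\beta-2+d})$.

Assouad's lemma with $h\asymp n^{-1/(2\beta+d-2)}$ gives the rate $h^\beta$ in $W_1$, and hence in $W_2$. For $d\le2$, a single bump of height $cn^{-1/2}$ gives the rate $n^{-1/2}$. $\square$

## 5 Discussion

The transport profile plays for Wasserstein distances the role that $K/n$ plays for the squared Hellinger distance. It separates the contribution of the prior from that of the geometry of the true law. The resulting bounds are stable as a tube collapses onto its manifold, because the $p$-th root of the profile is Lipschitz in the law.

Several questions remain. We have no polynomial-time algorithm for (3) or (4). We do not know whether the factor $j$ in Theorem 3.4 is necessary. That theorem shows that the rate equation cannot be improved as a statement about all priors; a particular model may allow a faster rate. Finally, Remark 2 shows that a theorem for the exact Bayes posterior must assume more than prior mass, and it would be useful to know what more is needed.

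## Appendix A. Some facts on optimal transport

**Proof of Lemma 2.1.** Set $t_{Q,Q}=0$. For $Q\ne Q'$, Kantorovich duality [24, Thm 5.10] provides bounded continuous $f,f'$ such that
$$f'(y)-f(x)\le\mathsf d(x,y)^p\quad\text{for all }x,y,\qquad Q'f'-Qf>\tfrac23W^p(Q,Q').$$
The strict inequality is an open condition on $(Q,Q')$, and $\mathcal P_p^2$ is separable. A countable list of pairs $(f,f')$ therefore suffices, and choosing the first suitable pair is a Borel operation.

Define
$$\psi(u)=\inf_x\{f(x)+\kappa\,\mathsf d(u,x)^p\},\qquad t_{Q,Q'}=\psi-\tfrac12(Qf+Q'f').$$
The function $\psi$ is bounded and upper semicontinuous. Since $\mathsf d(x,y)^p\le\kappa\,\mathsf d(x,u)^p+\kappa\,\mathsf d(u,y)^p$, we have
$$f'(y)-\kappa\,\mathsf d(u,y)^p\le\psi(u)\le f(x)+\kappa\,\mathsf d(u,x)^p\quad\text{for all }x,y,u.$$
Integrating against optimal couplings of $S$ with $Q'$ and with $Q$ gives (2). $\square$

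**Proof of Lemma 2.2.**

(1) Suppose that $K'>K$. Replace $U$ by a dummy symbol with probability $1-K/K'$, independently of everything else. This multiplies both $I(U;X)$ and $\mathbb E\,W^p(P_U,P)$ by $K/K'$.

(2) Given $(X,U)$, generate $Y_i$ from $X_i$ using an optimal coupling of $P$ and $R$. Then $I(U;Y)\le I(U;X)$. By convexity,
$$\mathbb E\,W^p(P_U,R_U)\le\mathbb E\,W^p(P_n,R_n)\le W^p(P,R).$$
Conclude by the triangle inequality and symmetry.

(3) For the first inequality, split the sample in two halves and use convexity. For the second, adjoin $n$ observations independent of $(X,U)$. The conditional mean of the enlarged empirical measure is $S=(P_U+P)/2$. By convexity,
$$W(P_U,P)\le W(P_U,S)+W(S,P)\le2^{-1/p}W(P_U,P)+W(S,P).$$
It remains to note that $1-2^{-1/p}\ge1/(2p)$.

(4) The $X_i$ are independent and relative entropy is convex, so
$$I(U;X)\ge\sum_iI(U;X_i)=\sum_i\mathbb E\,\mathrm{KL}(\mathcal L(X_i\mid U)\mid P)\ge n\,\mathbb E\,\mathrm{KL}(P_U\mid P).\qquad\square$$

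**Proof of Lemma 4.2.** An optimal coupling of $S$ and $R$ is concentrated on pairs $(x,y)$ with $y\in\partial\varphi(x)$, for a proper lower semicontinuous convex function $\varphi$. Let
$$m(z)=\inf_x\{\varphi(x)+|z-x|^2/2\}$$
be its Moreau envelope. Then $\nabla m(x+y)=y$ on these pairs, and $\mathrm{Id}-2\nabla m$ is $1$-Lipschitz.

Put $\psi(u)=|u|^2/2-m(2u)/2$. Its gradient $\frac12(\mathrm{Id}-2\nabla m)(2u)$ is $1$-Lipschitz. At the midpoint $(x+y)/2$ this gradient equals $v=(x-y)/2$. Taylor's formula at the midpoint gives
$$\psi(x)-\psi(y)\ge2|v|^2-|v|^2=|x-y|^2/4.$$
The Lipschitz bound also gives $|\nabla\psi(x)|,|\nabla\psi(y)|\le2|v|=|x-y|$. Integrate against the coupling. $\square$

## Appendix B. Proof of Lemma 4.3

Fix the number of cubes, and let $h=2^{-J}$.

We first recall the bound of [15]: a ball of $C^s$ has a sup-norm net of radius $Ch^s$ and log-cardinality $Ch^{-d}$. Indeed, on each dyadic cube of side $2^{-j}$ the function is within $C2^{-js}$ of a polynomial of degree less than $s$. Given an approximation of this accuracy at level $j-1$, a bounded number of choices per cube gives one at level $j$. Summing over $j\le J$ proves the bound, with constants locally bounded in $s$.

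Apply this to $g$ and to $\rho$. The admissible pairs split into $\exp(Ch^{-d})$ groups, within which
$$\|g-\tilde g\|_\infty\le Ch^\beta,\qquad\|e\|_\infty\le Ch^{\beta-1},\qquad\text{where } e=\tilde\rho-\rho.$$
Within a group, the average of $\rho$ on any dyadic cube lies in an interval of length $Ch^{\beta-1}$. For each cube of level $1\le j\le J$, divide this interval into $4^{J-j}$ equal parts and refine the groups accordingly. The logarithm of the number of groups increases by at most
$$\sum_{j\le J}L2^{jd}(J-j)\log4\le Ch^{-d}.$$
The level-$j$ averages of $e$ now satisfy $\|\bar e_j\|_\infty\le C4^{j-J}h^{\beta-1}$.

Take two pairs in the same group. Put $R=g_\#(\rho\,dz)$ and $S=g_\#(\tilde\rho\,dz)$. Clearly $W_p(\tilde g_\#(\tilde\rho\,dz),S)\le Ch^\beta$. For $F=\psi\circ g$, and with $\bar F_j$ as in (13), the identity $\int e\,dz=0$ gives
$$S\psi-R\psi=\sum_{j=1}^J\int\bar e_j(\bar F_j-\bar F_{j-1})\,dz+\int e\,(F-\bar F_J)\,dz.$$
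Hence
$$|S\psi-R\psi|\le Ch^\beta\max_{0\le j\le J}2^j\|F-\bar F_j\|_{L^1(dz)}.$$

If $\psi$ is $1$-Lipschitz, the maximum is bounded, so $W_1(S,R)\le Ch^\beta$. If $R\in\mathcal M_2$, take $\psi$ from Lemma 4.2. By (13) the maximum is then at most $CW_2(S,R)$. Thus $W_2^2(S,R)/4\le Ch^\beta W_2(S,R)$, which gives $W_2(S,R)\le Ch^\beta$.

Choose one representative from each group that meets $\mathcal M_p$, and take $h^\beta$ to be a small multiple of $\varepsilon$. $\square$
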